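\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\MI}{\mathsf I}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{\textbf{Operator-norm Sudakov minoration\\ by noisy eigenvectors}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
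\maketitle

\begin{abstract}
We give a short proof of the inequality of Bednorz, Martynek and Meller,
\[
 \E\max_{A\in T}g^TAh\ge ca\sqrt{\log|T|},
\]
for a family $T$ of matrices at mutual operator distance at least $a$ and
independent standard Gaussian vectors $g,h$. A random member $A$ of $T$ is
estimated in $k$ rounds. Each round reveals a noisy top eigenvector of the
current error and the noisy image of that vector under $A$. When $k$ is a
suitable multiple of the expected maximum divided by $a$, these observations
identify a member of a localized family while carrying only $O(k^2)$
information. Besides elementary information theory, the proof uses only the
classical Sudakov inequality and Gaussian concentration. Talagrand's
Hilbert--Schmidt minoration is obtained as a corollary.
\end{abstract}

\section{Statement, conventions, and the plan of the proof}
\label{sec:statement}

For a nonempty finite set $T$ of real $d\times n$ matrices, write
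\[
 S(T)=\E\max_{B\in T}g^TBh,
\]
with $g$ and $h$ independent standard Gaussian vectors in $\R^d$ and $\R^n$.
Spaces of matrices are regarded as Euclidean spaces under the
Hilbert--Schmidt norm $\norm\cdot_{\HS}$. A set is \emph{$a$-separated} if
distinct members are at distance at least $a$. For matrices this refers to
the operator norm $\norm\cdot_{\op}$ unless we say otherwise. The letters
$c,C$ stand for positive universal constants, and $C_0,C_1,C_2$ keep their
values throughout.

\begin{theorem}\label{thm:main}
Every finite $a$-separated set $T\subset\R^{d\times n}$ satisfies
\begin{equation}\label{eq:packing}
 S(T)\ge ca\sqrt{\log|T|}.
\end{equation}
Hence the covering numbers of an arbitrary finite $T\subset\R^{d\times n}$ obey
\begin{equation}\label{eq:covering}
 \varepsilon\sqrt{\log N(T,\norm\cdot_{\op},\varepsilon)}\le CS(T)
 \qquad(\varepsilon>0).
\end{equation}
\end{theorem}

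The theorem is due to Bednorz, Martynek and Meller \cite{BMM} and answers
Research Problem 15.1.16 in \cite{TalagrandBook}. Their proof is the only one
we know of. It passes through a weighted entropy inequality for coisometries,
a minimax formula for Perron eigenvalues, convex separation, a covering of
the nuclear ball and a random block compression. It also quotes the
Hilbert--Schmidt minoration of \cite{TalagrandChaos}. We need none of these
steps.

Three ideas are taken from \cite{BMM}. The principal one is an adaptive
experiment in which the source indicates a direction where the posterior mean
is wrong, progress being counted by Hilbert--Schmidt martingale increments.
The other two are the cross-term bound of Lemma~\ref{lem:cross} and the use
of dyadic scales to bound the diameter. What is new here is that the
direction is sent in Gaussian noise, and that the matrix is then applied to
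the \emph{noisy} direction. The experiment thus runs in the original space
for a fixed number of rounds, and its information is bounded directly by
$S(T)$. For Bayesian proofs of lower bounds for ordinary Gaussian processes,
see \cite{PZ,Zadik}. Gaussian shifts also underlie the entropy estimates for
chaoses in \cite{Latala}.

Section~\ref{sec:gaussian} contains three short Gaussian lemmas.
Section~\ref{sec:experiment} describes the experiment and bounds the size of
a separated family of given Hilbert--Schmidt radius.
Section~\ref{sec:localization} removes the dependence on that radius.

We rely on the following textbook facts. For a finite subset $K$ of a
Euclidean space, let $w(K)=\E\max_{v\in K}\ip gv$, where $g$ is standard
Gaussian. Sudakov's inequality states that
\begin{equation}\label{eq:sudakov}
 r\sqrt{\log|K|}\le C_0w(K)
 \quad\text{if $K$ is $r$-separated in the Euclidean norm.}
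\end{equation}
Gaussian concentration gives, for $L$-Lipschitz functions $F,F_1,\dots,F_m$,
\begin{equation}\label{eq:concentration}
 \log\E e^{F(g)}\le\E F(g)+L^2/2,\qquad
 \E\max_j\big(\E F_j(g)-F_j(g)\big)\le L\sqrt{2\log m};
\end{equation}
see \cite[Chapters 2, 5 and 13]{BLM}. For mutual information $\MI$, taken
with natural logarithms, we use the chain rule and two inequalities
\cite{CT}. Let $A$ take values in a finite set $T$, and let an observation
$\omega$ have density $f_B$ given $A=B$. For every positive probability
density $q$,
\begin{equation}\label{eq:reference}
 \MI(A;\omega)\le\E\log\frac{f_A(\omega)}{q(\omega)},
\end{equation}
with equality when $q$ is the density of $\omega$. If $A$ is uniform and some
function of $\omega$ equals $A$ with probability at least $1/2$, then Fano's
inequality gives
\begin{equation}\label{eq:fano}
 \log|T|\le2\,\MI(A;\omega)+2\log2.
\end{equation}

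Finally, if $D$ has singular values $\sigma_j$, then $\norm{Dh}_2$ is
distributed as the length of the vector $(\sigma_j|h_j|)_j$. Jensen's
inequality yields
\begin{equation}\label{eq:one-matrix}
 \E\norm{Dh}_2\ge\sqrt{2/\pi}\,\norm D_{\HS}.
\end{equation}
Therefore, for $B,B'\in T$,
\begin{equation}\label{eq:two-point}
 S(T)\ge\tfrac12\E|g^T(B-B')h|\ge\tfrac1\pi\norm{B-B'}_{\HS}
 \ge\tfrac1\pi\norm{B-B'}_{\op}.
\end{equation}

\section{Three Gaussian estimates}
\label{sec:gaussian}

We write $\varphi$ for the standard Gaussian density on any Euclidean space.
The Wills functional of a finite set $K$ is
\[
 V(K)=\int\max_{v\in K}\varphi(y-v)\,dy.
\]
The first lemma is known with $C_1=1$ \cite{McMullen,Vitale}. We include a
covering proof of the weaker form; compare \cite{Mourtada}.

\begin{lemma}\label{lem:wills}
For every nonempty finite $K$, one has $\log V(K)\le C_1w(K)$.
\end{lemma}
\begin{proof}
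Both sides vanish for a singleton, so let $w=w(K)>0$. By \eqref{eq:sudakov},
a maximal $\sqrt w$-separated subset $K_0$ of $K$ has at most $e^{C_0^2w}$
points. Put $K_u=\{v-u:v\in K,\ \norm{v-u}_2\le\sqrt w\}$ for $u\in K_0$.
The sets $u+K_u$ cover $K$, and $w(K_u)\le w$. Since $V$ is translation
invariant and $\varphi(y-v)\le\varphi(y)e^{\ip yv}$,
\eqref{eq:concentration} gives
\[
 V(K)\le\sum_{u\in K_0}V(K_u)
 \le\sum_{u\in K_0}\E\exp\max_{v\in K_u}\ip gv
 \le e^{C_0^2w}e^{w+w/2}.\qedhere
\]
\end{proof}

The second lemma, with $2$ in place of $4$, follows from the I--MMSE formula
\cite{GSV}. The usual Hellinger affinity computation suffices for us.

\begin{lemma}\label{lem:mmse}
Let $\xi$ be a random vector with finitely many values, and let $y=\xi+g$,
where $g$ is standard Gaussian and independent of $\xi$. Then
\[
 \E\norm{\xi-\E[\xi\mid y]}_2^2\le4\,\MI(\xi;y).
\]
\end{lemma}
\begin{proof}
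Let $\nu$ be the law of $\xi$, let $f$ be the density of $y$, and put
$\varphi_v=\varphi(\cdot-v)$. Take a conditionally independent copy $\xi'$ of
$\xi$ given $y$. The triple $(\xi,\xi',y)$ has density
$\nu(v)\nu(v')\varphi_v(y)\varphi_{v'}(y)/f(y)$. As
$\int\sqrt{\varphi_v\varphi_{v'}}=e^{-\norm{v-v'}_2^2/8}$,
\[
 \E\left[e^{\norm{\xi-\xi'}_2^2/8}\,
 \frac{f(y)}{\sqrt{\varphi_\xi(y)\varphi_{\xi'}(y)}}\right]=1.
\]
By Jensen's inequality,
$\frac18\E\norm{\xi-\xi'}_2^2\le\E\log(\varphi_\xi(y)/f(y))=\MI(\xi;y)$.
It remains to note that
$\E\norm{\xi-\xi'}_2^2=2\E\norm{\xi-\E[\xi\mid y]}_2^2$.
\end{proof}

For $X\in\R^{n\times k}$ put $TX=\{BX:B\in T\}$. The function
$X\mapsto w(TX)$ is subadditive and positively homogeneous. The third lemma
is \cite[Lemma 4.1]{BMM}, proved here by a choice of signs.

\begin{lemma}\label{lem:cross}
For finite $T\subset\R^{d\times n}$ and $X\in\R^{n\times k}$, one has
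$w(TX)\le\sqrt{\pi/2}\,\norm X_{\HS}\,S(T)$.
\end{lemma}
\begin{proof}
Take a singular value decomposition $X=\sum_j\sigma_ju_jv_j^T$, normalized so
that $\sum_j\sigma_j^2=1$. Let $G\in\R^{d\times k}$ and $h\in\R^n$ be
independent and standard Gaussian, and define
\[
 g=\sum_j\sigma_j\sign\ip h{u_j}\,Gv_j.
\]
Given $h$, the vector $g$ is standard Gaussian, so $g$ and $h$ are
independent. Since $\E[\sign\ip h{u_j}\,h]=\sqrt{2/\pi}\,u_j$, we have
$\E[gh^T\mid G]=\sqrt{2/\pi}\,GX^T$. Jensen's inequality now gives
\[
 \sqrt{2/\pi}\,w(TX)=\E\max_{B\in T}\ip{B}{\E[gh^T\mid G]}
 \le\E\max_{B\in T}\ip B{gh^T}=S(T).\qedhere
\]
\end{proof}

\section{An entropy bound from noisy eigenvectors}
\label{sec:experiment}

\begin{proposition}\label{prop:radius}
If a finite $a$-separated set $T$ lies in a Hilbert--Schmidt ball of radius
$R$, then
\begin{equation}\label{eq:radius}
 \sqrt{\log|T|}\le C\left(1+\frac{S(T)}a+\frac{R^2}{a^2}\right).
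\end{equation}
\end{proposition}

The proof occupies the rest of this section. Rescale so that $a=1$. The map
\[
 B\longmapsto\begin{pmatrix}0&B\\B^T&0\end{pmatrix}
\]
preserves operator norms and multiplies Hilbert--Schmidt norms by $\sqrt2$.
It at most doubles $S$, because the new chaos is a sum of two copies of the
old one. We may therefore assume that $T$ lies in the range $\cE$ of this
map. Every $D\in\cE$ is a symmetric matrix whose spectrum is symmetric about
zero. So we can fix a Borel choice of vectors $x(D)$ with
\[
 \norm{x(D)}_2=1,\qquad Dx(D)=\norm D_{\op}\,x(D)\qquad(D\in\cE).
\]

\subsection{The experiment}

An integer $k\ge1$ and a number $\theta>0$ will be chosen at the end. Let $A$
be uniform on $T$. Let $g_1,h_1,\dots,g_k,h_k$ be standard Gaussian vectors
in $\R^{d+n}$, independent of each other and of $A$. Start from $M_0=\E A$.
In round $i=1,\dots,k$, put $x_i=x(A-M_{i-1})$ and reveal the two vectors
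\begin{equation}\label{eq:observations}
 z_i=\sqrt k\,x_i+h_i,\qquad y_i=\theta Az_i+g_i.
\end{equation}
Then set $M_i=\E[A\mid\cF_i]\in\cE$, where
$\cF_i=\sigma(z_1,y_1,\dots,z_i,y_i)$ and $\cF_0$ is trivial. Note that $x_i$
is a function of $A$ and the earlier observations, and that $h_i$ is
independent of these.

Let $X,H,Z,Y$ be the matrices with columns $x_i,h_i,z_i,y_i$, and write
\[
 J=\MI(A;Z,Y),\qquad D_i=A-M_i.
\]
The mean minimizes the expected squared distance, so
$\E\norm{D_0}_{\HS}^2\le R^2$. Orthogonality of martingale increments gives
\begin{equation}\label{eq:martingale}
 \E\norm{D_i}_{\HS}^2\le R^2\quad(0\le i\le k),\qquad
 \sum_{i=1}^k\E\norm{M_i-M_{i-1}}_{\HS}^2\le R^2.
\end{equation}

\subsection{The information in the observations}

We first show that
\begin{equation}\label{eq:information}
 J\le k^2/2+3C_1\theta k\,S(T).
\end{equation}
Multiplying the successive conditional densities in \eqref{eq:observations},
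we see that given $A=B$ the pair $(Z,Y)$ has density
\[
 f_B(Z,Y)=\varphi\big(Z-\sqrt k\,X_B\big)\,\varphi(Y-\theta BZ).
\]
Here $X_B$ has columns $x(B-M_{i-1})$, so it is a function of $(Z,Y)$, and
$X_A=X$. We compare $f_B$ with
\[
 q(Z,Y)=\varphi(Z)\,\frac{\max_{B\in T}\varphi(Y-\theta BZ)}{V(\theta TZ)},
\]
whose second factor is Shtarkov's normalized maximum likelihood
\cite{Shtarkov}. Integration first in $Y$ and then in $Z$ shows that $q$ is a
probability density. By \eqref{eq:reference} and Lemma~\ref{lem:wills},
\[
 J\le\E\log\frac{\varphi(H)}{\varphi(Z)}+\E\log V(\theta TZ)
 \le\tfrac12\E\big(\norm Z_{\HS}^2-\norm H_{\HS}^2\big)+C_1\theta\,\E w(TZ).
\]
The first term on the right equals $k^2/2$, since $Z=\sqrt k\,X+H$,
$\norm X_{\HS}^2=k$ and $\E\ip{x_i}{h_i}=0$. For the second term, splitting
$H$ into columns gives $\E w(TH)\le kS(T)$. Lemma~\ref{lem:cross} applies to
every realization of $X$, and therefore
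\[
 \E w(TZ)\le\sqrt k\,\E w(TX)+\E w(TH)\le\big(\sqrt{\pi/2}+1\big)kS(T).
\]
This proves \eqref{eq:information}.

The same quantity $J$ controls how well the vectors $Az_i$ are learned. Apply
Lemma~\ref{lem:mmse} to $\xi=\theta Az_i$, conditionally on $\cF_{i-1}$ and
$z_i$. As $\E[\xi\mid\cF_i]=\theta M_iz_i$, the chain rule gives
\begin{equation}\label{eq:learned}
 \theta^2\sum_{i=1}^k\E\norm{D_iz_i}_2^2
 \le4\sum_{i=1}^k\MI(A;y_i\mid\cF_{i-1},z_i)\le4J.
\end{equation}

\subsection{Progress in one round}

Fix $i$ and put $\lambda=\norm{D_{i-1}}_{\op}$. Since
$M_i-M_{i-1}=D_{i-1}-D_i$ and $D_{i-1}x_i=\lambda x_i$,
\begin{equation}\label{eq:eigenvector}
 u:=\frac{(M_i-M_{i-1})z_i}{\sqrt k}=\lambda x_i+e,
 \qquad e=\frac{D_{i-1}h_i-D_iz_i}{\sqrt k}.
\end{equation}
Let $v=u/\norm u_2$, or a fixed unit vector if $u=0$. This vector is
$\cF_i$-measurable. We have
$\norm{\lambda v-u}_2=|\lambda-\norm u_2|\le\norm e_2$, and hence
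$\lambda\norm{v-x_i}_2\le2\norm e_2$. It follows that
\[
 \lambda-v^TD_{i-1}v=x_i^TD_{i-1}x_i-v^TD_{i-1}v
 \le2\lambda\norm{x_i-v}_2\le4\norm e_2.
\]
Conditioning on $\cF_i$ gives
\[
 \E\,v^TD_{i-1}v=\E\,v^T(M_i-M_{i-1})v\le\E\norm{M_i-M_{i-1}}_{\HS}.
\]
Also $\E\norm{D_{i-1}h_i}_2\le R$, by \eqref{eq:martingale} and the
independence of $h_i$ and $D_{i-1}$. Altogether,
\begin{equation}\label{eq:progress}
 \E\norm{D_{i-1}}_{\op}\le\E\norm{M_i-M_{i-1}}_{\HS}
 +\frac{4R}{\sqrt k}+\frac4{\sqrt k}\,\E\norm{D_iz_i}_2.
\end{equation}

\subsection{Decoding}

Average \eqref{eq:progress} over $i$, and use the Cauchy--Schwarz inequality
with \eqref{eq:martingale} and \eqref{eq:learned}. For some deterministic
index $j<k$ we obtain
\begin{equation}\label{eq:error}
 \E\norm{A-M_j}_{\op}\le\frac{5R}{\sqrt k}+\frac{8\sqrt J}{\theta k}.
\end{equation}
Now choose
\[
 C_2=\tfrac12+3C_1,\qquad\theta=64\sqrt{C_2},\qquad
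 k=\big\lceil\max\{1,\ \theta S(T),\ 1600R^2\}\big\rceil.
\]
Then $J\le C_2k^2$ by \eqref{eq:information}, and each term on the right of
\eqref{eq:error} is at most $1/8$. By Markov's inequality,
$\norm{A-M_j}_{\op}<1/2$ with probability at least $1/2$. On this event $A$
is the unique point of $T$ nearest to $M_j$. Thus \eqref{eq:fano} gives
$\log|T|\le(2C_2+2)k^2$, and Proposition~\ref{prop:radius} follows.\qed

\begin{remark}
Sending a direction through \eqref{eq:observations} costs at most $k/2$ units
of information in any dimension, which is why no compression is needed. The
noisy direction may be almost orthogonal to $x_i$. But $x_i$ is an
eigenvector, so the answer to the query returns it, as \eqref{eq:eigenvector}
shows.
\end{remark}

\section{Localization and the end of the proof}
\label{sec:localization}

To use Proposition~\ref{prop:radius} we need $R^2$ of order $aS(T)$. The next
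lemma provides this when the operator diameter is of order $a$. Estimates of
this kind go back to Talagrand
\cite{TalagrandChaos}, \cite[Section 15.1]{TalagrandBook}.

\begin{lemma}\label{lem:localization}
Let $T$ be finite, with operator diameter at most $\Delta$, where $\Delta>0$.
Then $T$ is covered by at most $\exp(C_0S(T)/\Delta)$ Hilbert--Schmidt balls
of radius $R$, where $R^2=16\big(C_0\Delta S(T)+\Delta^2\big)$.
\end{lemma}
\begin{proof}
Let $m\ge2$ be the least integer with $\log m>C_0S(T)/\Delta$, and put
$r=4\Delta\sqrt{\log m}$. Then $r\le R$. Suppose that $m$ points of $T$ are
$r$-separated in the Hilbert--Schmidt norm. For each of their differences
$D\ne0$, the function $h\mapsto\norm{Dh}_2$ is $\Delta$-Lipschitz, and by
\eqref{eq:one-matrix} its mean is at least $3\Delta\sqrt{\log m}$. There are
fewer than $m^2$ such differences, so \eqref{eq:concentration} gives
\[
 \E\min_D\norm{Dh}_2\ge\Delta\sqrt{\log m}.
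\]
Apply \eqref{eq:sudakov}, for fixed $h$, to the images of $h$ under the $m$
matrices, and integrate in $h$. The result is $\Delta\log m\le C_0S(T)$,
contrary to the choice of $m$. A maximal $r$-separated subset therefore has
at most $m-1$ points, and it supplies the centres.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $S=S(T)$ and let $b>0$. Consider first a $b$-separated set
$T'\subset T$ with at least two points and operator diameter at most $4b$. By
\eqref{eq:two-point}, $S\ge b/\pi$. Lemma~\ref{lem:localization} splits $T'$
into at most $e^{CS/b}$ parts, each in a Hilbert--Schmidt ball with
$R^2\le CbS$. Applying Proposition~\ref{prop:radius} to each part, we get
\begin{equation}\label{eq:one-scale}
 \log|T'|\le CS/b+C(1+S/b)^2\le C(S/b)^2.
\end{equation}
The final bound also holds when $T'$ is a singleton.

Let $e^{p(b)}$ be the largest size of a $b$-separated subset of $T$. At most
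$e^{p(2b)}$ operator balls of radius $2b$ cover $T$, and
\eqref{eq:one-scale} applies inside each of them. Hence
\[
 p(b)\le p(2b)+C(S/b)^2.
\]
Since $p(b)=0$ for large $b$, summation over $b=2^ja$, $j\ge0$, yields
$p(a)\le C(S/a)^2$. This is \eqref{eq:packing} when $T$ is $a$-separated. For
general $T$ it gives \eqref{eq:covering}, because
$N(T,\norm\cdot_{\op},\varepsilon)\le e^{p(\varepsilon)}$.
\end{proof}

We finish by recovering the estimate that served as an input in \cite{BMM}.

\begin{corollary}[Talagrand \cite{TalagrandChaos}]
For finite $T$ and $u>0$,
\[
 u\big(\log N(T,\norm\cdot_{\HS},u)\big)^{1/4}\le CS(T).
\]
\end{corollary}
\begin{proof}
Write $S=S(T)$. If $u\ge\pi S$, one ball suffices by \eqref{eq:two-point}.
Otherwise put $\Delta=cu^2/S\le c\pi u$, with $c$ so small that
$16(C_0\Delta S+\Delta^2)\le u^2$ and $\Delta\le S$. By \eqref{eq:covering},
$T$ splits into at most $\exp(CS^2/\Delta^2)$ sets of operator diameter at
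most $\Delta$. Lemma~\ref{lem:localization} covers each of them by at most
$\exp(C_0S/\Delta)$ Hilbert--Schmidt balls of radius $u$. The total number of
balls is at most $\exp(CS^4/u^4)$.
\end{proof}

\end{document}
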